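\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\gc}{g_{\mathrm{corr}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of dissipation enhancement]{A short proof of dissipation enhancement for Hamiltonian flows with closed streamlines}
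\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A passive scalar diffuses in a bounded planar domain and is transported by a Hamiltonian flow with a single non-degenerate elliptic point. Dolce, Johansson and Sorella showed that, if the flow is close to radial, the scalar relaxes to its streamline average on a subdiffusive time-scale, apart from a small correction. We give a short, self-contained proof of their theorem, and of their decay estimate for the associated model problem. We isolate the resonances in the set of pairs (angular frequency, streamline) rather than in physical space. The pseudospectral bound then follows from two test functions and a one-dimensional inequality, with no distinction of cases. A single energy inequality controls the correction and replaces the asymptotic expansion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
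\tableofcontents

\section{Introduction}

A tracer released in a steady eddy at large P\'eclet number becomes uniform on each closed streamline long before it diffuses across the eddy \cite{RY}. Neighbouring streamlines are travelled with different periods, and the resulting shear creates small scales on which diffusion acts quickly. For shear and radial flows, this \emph{dissipation enhancement} has been quantified by hypocoercivity \cite{BCZ,CZD}, resolvent estimates \cite{Wei,CZG,CZDL}, hypoellipticity \cite{ABN} and probabilistic methods \cite{GLM}. In these geometries the Laplacian commutes with the streamline average.

For other Hamiltonian flows, the average and the fluctuation around it exchange energy. Vukadinovic \cite{Vuk} compares the solution with that of an equation with averaged diffusion. Bru\`e, Coti Zelati and Marconi \cite{BCZM} bound the possible dissipation rates in terms of the period function, and Hu, Li and Zhang \cite{HLZ} obtain sharp mixing rates in the absence of diffusion. Our subject is the theorem of Dolce, Johansson and Sorella \cite{DJS}, which holds for all times and for $L^2$ data. The purpose of this paper is to give it a simple proof.

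\subsection{Main result}
Fix a smooth bounded domain $M\subset\R^2$ and a Hamiltonian $H$ that is constant on $\de M$. We assume that $H$ has one critical point, and that its other level sets are Jordan curves. With $u=\nabla^\perp H$ and $\nu=\mathrm{Pe}^{-1}>0$, the tracer obeys
\begin{equation}\label{eq:ad}
\begin{cases}
\de_t\rho+u\cdot\nabla\rho=\nu\Delta\rho\qquad\text{in }(0,\infty)\times M,\\
\rho|_{t=0}=\rho^{in}\in L^2(M),\qquad \rho|_{\de M}=0\ \text{ or }\ \de_n\rho|_{\de M}=0.
\end{cases}
\end{equation}
In the Neumann case constants do not decay, so we take $\int_M\rho^{in}=0$, as in \cite[Section 3.1]{DJS}. We denote by $P_0$ the average along streamlines, and we set $P_\perp=1-P_0$, $f_0=P_0f$ and $f_\perp=P_\perp f$. The norm and the scalar product of $L^2(M)$ are $\norm{\cdot}$ and $\ip{\cdot,\cdot}$.

The two classes of Hamiltonians introduced in \cite{DJS} are recalled in Definition \ref{def:classes}. In the class $(\mathrm A^m)$, the frequency $\Omega(h)$ of the streamline $\{H=h^2\}$ satisfies $|\Omega'(h)|\gtrsim h^{m-1}$. In the subclass $(\mathrm P^m_\eps)$, the flow is moreover $\eps$-close to a radial one. The corresponding dissipation rate is
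\[
\lambda_\nu:=\nu^{\frac m{m+2}}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{DJS}}]\label{th:main}
Suppose that $H$ belongs to $(\mathrm P^m_\eps)$, where $m\ge1$ and $0\le\eps<1/4$. There are $c_0,\delta_*\in(0,1)$, depending only on $M$, $H$ and $m$, with the following property. For every $\nu>0$ and every solution of \eqref{eq:ad}, there is a function $\gc$ with $P_0\gc=0$ such that, for all $t\ge0$,
\begin{align}
\norm{(\rho-\rho_0-\gc)(t)}&\le \e^{-\delta_*\lambda_\nu t+\pi/2}\norm{\rho^{in}-\rho^{in}_0},\label{bd:perp}\\
\norm{\gc(t)}&\le 7\eps\,\e^{-c_0\nu t}\norm{\rho^{in}},\label{bd:corr}\\
\norm{\rho_0(t)}&\le \e^{-c_0\nu t}\norm{\rho^{in}}.\label{bd:zero}
\end{align}
When $\rho_0^{in}=0$, both \eqref{bd:corr} and \eqref{bd:zero} hold with a further factor $7\eps$ on the right.
\end{theorem}

\subsection{The model problem}
We use the same correction as \cite{DJS}, namely $\gc:=\rho_\perp-g$. Here $g$ takes values in $L^2_\perp:=P_\perp L^2(M)$ and solves
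\begin{equation}\label{eq:model}
\de_tg+u\cdot\nabla g=\nu P_\perp\Delta P_\perp g,\qquad g|_{t=0}=\rho^{in}_\perp,
\end{equation}
with the boundary condition of \eqref{eq:ad}. Thus \eqref{bd:perp} is a statement about $g$, and it holds in the larger class.

\begin{theorem}[{\cite[Theorem 1.4]{DJS}}]\label{th:model}
Suppose that $H$ belongs to $(\mathrm A^m)$, where $m\ge1$. There is $\delta_*\in(0,1)$, depending only on $M$, $H$ and $m$, such that every solution of \eqref{eq:model} satisfies
\[
\norm{g(t)}\le\e^{-\delta_*\lambda_\nu t+\pi/2}\norm{g(0)}\qquad\text{for all }t\ge0\text{ and }\nu>0.
\]
\end{theorem}

\subsection{Main ideas and discussion}
In action-angle variables, $u\cdot\nabla-i\lambda$ multiplies the $k$-th angular mode by $i(2\pi k\Omega(h)-\lambda)$. This factor is small only in a thin resonant annulus, which depends on $k$. For shear and radial flows one fixes $k$, uses diffusion inside the resonant set, and tests the equation with a regularized sign of the factor to control the rest. We take this multiplier method from Wei \cite{Wei} and Coti Zelati and Gallay \cite[Section 2]{CZG}.

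The difficulty is that $P_\perp\Delta P_\perp$ couples the modes. The proof in \cite{DJS}, the only one we know of, therefore estimates the whole function on the union of all the resonant annuli, whose number is of order $|\lambda|$. The annuli must be kept disjoint. This leads to two regimes of $\lambda$, each with its own sets and multiplier, to a separate treatment of the elliptic point, and to Poincar\'e inequalities on curved rectangles.

Our main observation is that \emph{each mode has to be estimated only on its own annulus}. The Dirichlet energy is comparable to a sum over modes, even though the operator is not diagonal. Hence these estimates add up whether or not the annuli overlap. One inequality, Lemma \ref{lem:sup}, covers every position of the annulus, including the elliptic point and the boundary. The second simplification concerns the correction. The energy inequalities for $\rho_0$, $\rho_\perp$ and $\gc$ already form a closed system, so no expansion in powers of $\eps$ is needed.

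The coordinates of Lemma \ref{lem:chart} and the bounds \eqref{eq:mult} and \eqref{eq:cross} come from \cite{DJS}, where an energy estimate for $\rho_\perp-g$ is also used to prove Corollary 1.5. We pass from the resolvent to the evolution by a crude version of the cutoff argument of Helffer and Sj\"ostrand \cite{HS} and Wei \cite{Wei}. All of these steps are proved below. We assume only textbook facts about Sobolev spaces and weak solutions.

\subsection*{Plan of the paper}
Section \ref{sec:tool} sets up the coordinates and the hypotheses. Section \ref{sec:main} reduces Theorem \ref{th:main} to Theorem \ref{th:model}, which is proved in Section \ref{sec:pseudo}. Section \ref{sec:end} comments on the scope of the argument.

\section{Toolbox and assumptions on the Hamiltonian}\label{sec:tool}

The constants implicit in $\lesssim$ and $\simeq$ depend only on $M$, $H$ and $m$. We write $\T=\R/\Z$.

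\subsection{Hypotheses and rescaled action-angle variables}
Let $x_0$ be the critical point. We may add a constant to $H$, and we may replace $H$ by $-H(x_1,-x_2)$, which reflects the problem. So we assume that $H(x_0)=0$ and $H|_{\de M}=R^2$ with $R>0$. The streamlines are labelled by $h=\sqrt H\in I:=(0,R)$, which we also regard as a function on $M$. Their period and frequency are
\[
T(h)=\oint_{\{H=h^2\}}\frac{\mathrm d\ell}{|\nabla H|},\qquad\Omega(h)=\frac1{T(h)},
\]
and $P_0f$ is the time average of $f$ over one period of the flow of $u$. A \emph{rescaled action-angle map} is a bijection $\Phi\colon\T\times I\to M\setminus\{x_0\}$ such that
\begin{equation}\label{eq:Phi}
H(\Phi(\theta,h))=h^2,\qquad\de_\theta\Phi=T(h)\,u(\Phi),\qquad\de_h\Phi\in L^\infty(\T\times I).
\end{equation}

\begin{definition}[\cite{DJS}]\label{def:classes}
Consider the following conditions.
\begin{enumerate}
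\item[(i)] $H\in C^3(\overline M)$, its only critical point is $x_0\in M$, and $\det D^2H(x_0)>0$.
\item[(ii)] $\Omega\in C^1(I)$, and $\Omega$, $1/\Omega$ and $\Omega'$ are bounded.
\item[(iii)] $|\Omega'(h)|\ge c\,h^{m-1}$ on $I$, for some $c>0$.
\end{enumerate}
The class $(\mathrm A^m)$ is defined by (i)--(iii) and a uniform bound on $\sup|\nabla H|/\inf|\nabla H|$ over each streamline. The class $(\mathrm P^m_\eps)$ is defined by (i)--(iii) and the requirement that, for some $\Phi$ as in \eqref{eq:Phi},
\begin{equation}\label{eq:P}
\big||\nabla H|^2-P_0|\nabla H|^2\big|\le\eps|\nabla H|^2,\qquad
|\de_\theta\Phi\cdot\de_h\Phi|\le\eps|\de_\theta\Phi||\de_h\Phi|.
\end{equation}
\end{definition}

From now on (i)--(iii) are in force. Taylor's formula at $x_0$ and compactness\footnote{Even if (i) is read as a condition in the open set $M$, there is no critical point on $\de M$: it would make $T$ unbounded.} give
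\begin{equation}\label{eq:nondeg}
|\nabla H|\simeq h,\qquad\text{that is,}\qquad|\nabla h|\simeq1\quad\text{on }M\setminus\{x_0\}.
\end{equation}
In particular, the last condition in $(\mathrm A^m)$ is automatic, and $(\mathrm P^m_\eps)\subset(\mathrm A^m)$. The next lemma says that $(\theta,h)$ can be used like polar coordinates.

\begin{lemma}\label{lem:chart}
A rescaled action-angle map exists. For any such map we have
\[
\mathrm dx=\mathrm d\theta\dd\mu(h),\qquad\mathrm d\mu:=2hT(h)\dd h\simeq h\dd h.
\]
Moreover, the map $h\e^{2\pi i\theta}\mapsto\Phi(\theta,h)$ from $B_R(0)\setminus\{0\}$ to $M\setminus\{x_0\}$ and its inverse are locally Lipschitz, with uniform constants.
\end{lemma}

\begin{proof}
The field $\nabla h/|\nabla h|^2$ is bounded, and $h$ increases at unit speed along it. So it has an integral curve $z\colon I\to M$ with $H(z(h))=h^2$ and $|z'|\lesssim1$. If $X$ is the flow of $u$, then $\Phi(\theta,h)=X(\theta T(h),z(h))$ is a bijection with the first two properties in \eqref{eq:Phi}. For $\theta\in[0,1]$, the derivative
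\begin{equation}\label{eq:dh}
\de_h\Phi=\theta\,T'(h)\,u(\Phi)+D_xX(\theta T(h),z(h))\,z'(h)
\end{equation}
is bounded, by (ii) and Gr\"onwall's lemma.

Now let $\Phi$ be any map as in \eqref{eq:Phi}. It is a proper continuous bijection, hence a homeomorphism. Differentiating $H(\Phi)=h^2$ gives $\nabla H\cdot\de_h\Phi=2h$, so $|\det D\Phi|=T|\nabla H\cdot\de_h\Phi|=2hT$. The direct Lipschitz bound follows from $|\de_h\Phi|\lesssim1$ and $|\de_\theta\Phi|\simeq h$. For the inverse, let $x=\Phi(\theta,h)$ and $x'=\Phi(\theta',h')$ lie in a small neighbourhood of a given point. Then $|h-h'|\lesssim|x-x'|$ by \eqref{eq:nondeg}. Since $\de_\theta\Phi$ is continuous and of size $h$, we also have
\[
h|\theta-\theta'|\lesssim|\Phi(\theta,h)-\Phi(\theta',h)|\lesssim|x-x'|+|h-h'|\lesssim|x-x'|.\qedhere
\]
\end{proof}

\subsection{Fourier series along the streamlines}
Set $\hat f_k(h)=\int_\T f(\Phi(\theta,h))\e^{-2\pi ik\theta}\dd\theta$ for $k\in\Z$. Then
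\begin{equation}\label{eq:parseval}
\ip{f,\varphi}=\sum_k\int_I\hat f_k\,\overline{\hat\varphi_k}\dd\mu,\qquad
\widehat{(u\cdot\nabla f)}_k=2\pi ik\,\Omega\,\hat f_k,
\end{equation}
and $P_0$ is the orthogonal projection onto the mode $k=0$. Bi-Lipschitz changes of variables preserve $H^1$, and a point is removable for $H^1$ functions in the plane. So Lemma \ref{lem:chart} identifies $H^1(M)$ and $H^1_0(M)$ with the same spaces on the disc, and the Dirichlet energies are comparable. Writing the energy on the disc in polar coordinates, we get
\begin{equation}\label{eq:energy}
\norm{\nabla f}^2\simeq\sum_k\int_I\Big(|\hat f_k'|^2+\frac{k^2}{h^2}|\hat f_k|^2\Big)\dd\mu.
\end{equation}
As on the disc, a function $f\in L^2$ lies in $H^1$ exactly when the $\hat f_k$ are locally absolutely continuous and this sum is finite. It lies in $H^1_0$ exactly when, in addition, $\hat f_k(R)=0$ for all $k$.

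Let $V=H^1_0(M)$ in the Dirichlet case and $V=H^1(M)$ in the Neumann case. Suppose that $f\in V$ and $\hat\varphi_k=\chi_k\hat f_k$, where the $\chi_k$ are $N$-Lipschitz and $|\chi_k|\le1$. By \eqref{eq:energy} and the product rule,
\begin{equation}\label{eq:mult}
\varphi\in V,\qquad\norm\varphi\le\norm f,\qquad\norm{\nabla\varphi}\lesssim\norm{\nabla f}+N\norm f.
\end{equation}
In particular $P_0$ and $P_\perp$ are bounded on $V$, and $V_\perp:=V\cap L^2_\perp=P_\perp V$ is dense in $L^2_\perp$.

The following variant of the radial lemma of Strauss \cite{Str} is all that we need on thin sets.

\begin{lemma}\label{lem:sup}
Every $f\in H^1(M)$ satisfies $\displaystyle\sum_{k\ne0}\,\sup_{h\in I}\,h|\hat f_k(h)|^2\lesssim\norm f\norm{\nabla f}$.
\end{lemma}

\begin{proof}
Let $k\neq0$ and $\psi=h|\hat f_k|^2$. By \eqref{eq:energy} we have $\int_I\psi\,h^{-2}\dd h<\infty$, so $\inf\psi=0$. Therefore
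\[
\sup\psi\le\int_I|\psi'|\dd h\le\int_I|\hat f_k|\Big(\frac{|\hat f_k|}h+2|\hat f_k'|\Big)h\dd h.
\]
Sum over $k\ne0$, and apply the Cauchy--Schwarz inequality and \eqref{eq:energy}.
\end{proof}

\subsection{Weak solutions}
Define $a(f,\varphi)=\ip{u\cdot\nabla f,\varphi}+\nu\ip{\nabla f,\nabla\varphi}$. This form is bounded on $V$, and $\operatorname{Re}a(f,f)=\nu\norm{\nabla f}^2$ by \eqref{eq:parseval}. Problems \eqref{eq:ad} and \eqref{eq:model} read
\begin{equation}\label{eq:weak}
\ip{\de_t\rho,\varphi}+a(\rho,\varphi)=0\quad\forall\varphi\in V,\qquad\qquad
\ip{\de_tg,\varphi}+a(g,\varphi)=0\quad\forall\varphi\in V_\perp.
\end{equation}
By the theorem of J.-L. Lions \cite[Theorem 10.9]{Bre}, on any bounded time interval each has a unique solution in $C_tL^2\cap L^2_tW\cap H^1_tW'$, where $W=V$ and $W=V_\perp$ respectively. Functions in this class satisfy $\ddt\norm v^2=2\operatorname{Re}\ip{\de_tv,v}$. In particular, $\norm{g(t)}$ is non-increasing.

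\section{The model problem as an approximation of \texorpdfstring{$\rho_\perp$}{the fluctuation}}\label{sec:main}

In this section $H\in(\mathrm P^m_\eps)$, the map $\Phi$ is the one in \eqref{eq:P}, and functions on $M$ are real-valued. Condition \eqref{eq:P} serves only to show that averages and fluctuations have almost orthogonal gradients.

\begin{lemma}\label{lem:cross}
If $f,b\in H^1(M)$ satisfy $P_\perp f=0$ and $P_0b=0$, then
\begin{equation}\label{eq:cross}
|\ip{\nabla f,\nabla b}|\le\eps\sqrt{\frac2{1-\eps}}\,\norm{\nabla f}\norm{\nabla b}.
\end{equation}
\end{lemma}

\begin{proof}
Put $p=\nabla h$, $\alpha=P_0|p|^2$ and $Y=\de_h\Phi\circ\Phi^{-1}$. We have $\nabla f=\hat f_0'(h)\,p$. The streamline average of $Y\cdot\nabla b$ is $\hat b_0'=0$, so $Y\cdot\nabla b$ is orthogonal to $\alpha\hat f_0'(h)$. Hence
\begin{equation}\label{eq:subtract}
\ip{\nabla f,\nabla b}=\int_M\hat f_0'(h)\,(p-\alpha Y)\cdot\nabla b\dd x.
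\end{equation}
Since $Y\cdot p=1$, we can write $Y=p/|p|^2+Z$ with $Z$ tangent to the streamlines. The first inequality in \eqref{eq:P} says that $|1-\alpha/|p|^2|\le\eps$. The second says that $|Z|\le\eps|Y|$, that is, $|p|^2|Z|^2\le\eps^2/(1-\eps^2)$. By Pythagoras' theorem,
\[
\frac{|p-\alpha Y|^2}{|p|^2}=\Big(1-\frac\alpha{|p|^2}\Big)^2+\frac{\alpha^2}{|p|^4}\,|p|^2|Z|^2\le\eps^2+\frac{(1+\eps)^2\eps^2}{1-\eps^2}=\frac{2\eps^2}{1-\eps}.
\]
Now apply the Cauchy--Schwarz inequality in \eqref{eq:subtract}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, assuming Theorem \ref{th:model}]
Let $\gc=\rho_\perp-g$. Then $P_0\gc=0$, and \eqref{bd:perp} is Theorem \ref{th:model}. Each of $\rho$, $\rho_0$, $\rho_\perp$ and $\gc$ lies in $H^1_0$ in the Dirichlet case, and has zero mean in the Neumann case. So each satisfies Poincar\'e's inequality $2c_0\norm v^2\le\norm{\nabla v}^2$, for some $c_0=c_0(M)\in(0,1)$. Together with $\ddt\norm\rho^2=-2\nu\norm{\nabla\rho}^2$ and $\norm{\rho_0}\le\norm\rho$, this proves \eqref{bd:zero}.

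Let $(v,w)$ be any of the three pairs
\[
(\rho_0,\rho_\perp),\qquad(\rho_\perp,\rho_0),\qquad(\gc,\rho_0).
\]
We test with $v$ the first equation in \eqref{eq:weak}, or for the third pair the difference of the two equations. In every case this gives $\frac12\ddt\norm v^2+a(v+w,v)=0$. The transport terms vanish by \eqref{eq:parseval}, because $v$ and $w$ have no mode in common. Since $2/(1-\eps)\le3$, Lemma \ref{lem:cross} yields
\[
\ddt\norm v^2+2\nu\norm{\nabla v}^2\le2\sqrt3\,\eps\nu\norm{\nabla v}\norm{\nabla w}\le\frac\nu2\norm{\nabla v}^2+6\eps^2\nu\norm{\nabla w}^2.
\]
We use $\nu\norm{\nabla v}^2\ge2c_0\nu\norm v^2$ once, multiply by $\e^{2c_0\nu t}$ and integrate. The result is
\begin{equation}\label{eq:E}
E[v]\le\norm{v(0)}^2+12\eps^2E[w],\qquad E[v]:=\e^{2c_0\nu t}\norm{v(t)}^2+\frac\nu2\int_0^t\e^{2c_0\nu s}\norm{\nabla v(s)}^2\dd s.
\end{equation}
As $12\eps^2\le3/4$, adding \eqref{eq:E} for the first two pairs gives $E[\rho_0]+E[\rho_\perp]\le4\norm{\rho^{in}}^2$. The third pair then gives $E[\gc]\le48\eps^2\norm{\rho^{in}}^2$, which proves \eqref{bd:corr}. Finally, if $\rho_0^{in}=0$, the first and third pairs give
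\[
E[\rho_0]\le12\eps^2E[\rho_\perp]\le(7\eps)^2\norm{\rho^{in}}^2,\qquad E[\gc]\le12\eps^2E[\rho_0]\le(7\eps)^4\norm{\rho^{in}}^2.\qedhere
\]
\end{proof}

\section{A pseudospectral bound for the model problem}\label{sec:pseudo}

It remains to prove Theorem \ref{th:model}. We first bound the resolvent on the imaginary axis, and so functions are now complex-valued.

\begin{proposition}\label{prop:res}
Let $H\in(\mathrm A^m)$. There is $K\ge1$, independent of $\nu>0$ and $\lambda\in\R$, with the following property. If $f\in V_\perp$ and $F\in L^2_\perp$ satisfy
\begin{equation}\label{eq:res}
a(f,\varphi)-i\lambda\ip{f,\varphi}=\ip{F,\varphi}\qquad\text{for all }\varphi\in V_\perp,
\end{equation}
then $\lambda_\nu\norm f\le K\norm F$.
\end{proposition}

\begin{proof}
Let $\delta=\nu^{1/(m+2)}$, so that $\lambda_\nu=\delta^m$ and $\nu=\delta^{m+2}$. Normalize $\norm f=1$, and write $\norm F=s^2\delta^m$ with $s\ge0$. We must show that $s\gtrsim1$. The real part of \eqref{eq:res} with $\varphi=f$ gives
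\begin{equation}\label{eq:real}
\delta\norm{\nabla f}\le s.
\end{equation}

For $k\ne0$ let $\sigma_k(h)=2\pi k\Omega(h)-\lambda$. By (ii) and (iii), this function extends to a continuous, strictly monotone function on $[0,R]$. Let $h_k\in[0,R]$ minimize $|\sigma_k|$. Either $\sigma_k(h_k)=0$ or $\sigma_k$ has no zero. In both cases $\sigma_k$ has a constant sign on each side of $h_k$, and by (iii)
\begin{equation}\label{eq:gap}
|\sigma_k(h)|\ge|\sigma_k(h)-\sigma_k(h_k)|\gtrsim|h^m-h_k^m|\ge|h-h_k|^m.
\end{equation}
The resonant set of the mode $k$ is the interval $J_k=\{h\in I:|h-h_k|<\delta\}$.

\medskip\noindent$\circ$ \textbf{Inside the resonant sets.} Each $J_k$ has length at most $2\delta$. By Lemma \ref{lem:sup} and \eqref{eq:real},
\begin{equation}\label{eq:near}
\sum_{k\ne0}\int_{J_k}|\hat f_k|^2\dd\mu\lesssim\delta\sum_{k\ne0}\sup_Ih|\hat f_k|^2\lesssim\delta\norm{\nabla f}\le s.
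\end{equation}

\noindent$\circ$ \textbf{Outside the resonant sets.} Define $\varphi$ by $\hat\varphi_k=\chi_k\hat f_k$, where $\chi_0=0$ and
\[
\chi_k(h)=\operatorname{sign}(\sigma_k(h))\,\min\{1,|h-h_k|/\delta\}\qquad\text{for }k\ne0.
\]
The $\chi_k$ are $\delta^{-1}$-Lipschitz. So \eqref{eq:mult} and \eqref{eq:real} give $\varphi\in V_\perp$, $\norm\varphi\le1$ and $\delta\norm{\nabla\varphi}\lesssim s+1$. We have $\sigma_k\chi_k\ge0$ on $I$, and $\sigma_k\chi_k\gtrsim\delta^m$ outside $J_k$ by \eqref{eq:gap}. Taking the imaginary part of \eqref{eq:res} and using \eqref{eq:parseval}, we find
\begin{equation}\label{eq:far}
\begin{split}
\delta^m\sum_{k\ne0}\int_{I\setminus J_k}|\hat f_k|^2\dd\mu&\lesssim\sum_{k\ne0}\int_I\sigma_k\chi_k|\hat f_k|^2\dd\mu
=\operatorname{Im}\big(\ip{F,\varphi}-\nu\ip{\nabla f,\nabla\varphi}\big)\\
&\le\norm F+\delta^{m+2}\norm{\nabla f}\norm{\nabla\varphi}\lesssim\delta^m(s+s^2).
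\end{split}
\end{equation}

Since $\hat f_0=0$, \eqref{eq:near} and \eqref{eq:far} together give $1=\norm f^2\lesssim s+s^2$. Hence $s\gtrsim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:model}]
Let $\tau=\e\pi K/\lambda_\nu$ and $\zeta(t)=\sin(\pi t/\tau)$. For $\lambda\in\R$, set
\[
f_\lambda=\int_0^\tau\e^{i\lambda t}\zeta(t)g(t)\dd t\in V_\perp,\qquad F_\lambda=\int_0^\tau\e^{i\lambda t}\zeta'(t)g(t)\dd t\in L^2_\perp.
\]
Multiply the second equation in \eqref{eq:weak} by $\e^{i\lambda t}\zeta(t)$ and integrate by parts over $[0,\tau]$. Since $\zeta(0)=\zeta(\tau)=0$, the pair $(f_\lambda,F_\lambda)$ satisfies \eqref{eq:res}. Thus $\lambda_\nu^2\norm{f_\lambda}^2\le K^2\norm{F_\lambda}^2$. We integrate in $\lambda$, and use Plancherel's theorem and the monotonicity of $\norm{g(t)}$:
\[
\lambda_\nu^2\,\frac\tau2\,\norm{g(\tau)}^2\le\lambda_\nu^2\int_0^\tau\zeta^2\norm g^2\dd t\le K^2\int_0^\tau(\zeta')^2\norm g^2\dd t\le\frac{\pi^2K^2}{\tau^2}\,\frac\tau2\,\norm{g(0)}^2.
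\]
By the choice of $\tau$, this says that $\norm{g(\tau)}\le\e^{-1}\norm{g(0)}$. The problem is autonomous, so
\[
\norm{g(t)}\le\e^{-\lfloor t/\tau\rfloor}\norm{g(0)}\le\e^{1-t/\tau}\norm{g(0)}.
\]
As $1<\pi/2$, the theorem holds with $\delta_*=1/(\e\pi K)$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection*{On the hypotheses}
We used only two derivatives of $H$, and $m\ge1$ need not be an integer. The bound on $\Omega'$ in (ii) can be dropped as well. It enters only in \eqref{eq:dh}, where $h|T'|\lesssim1$ is enough because $|u|\simeq h$. This weaker bound always holds. Indeed, $T(h)$ is the flux of $G=\nabla H/|\nabla H|^2$ through $\{H=h^2\}$. The divergence theorem and the coarea formula give $T'(h)=2h\oint_{\{H=h^2\}}\operatorname{div}G\dd\ell/|\nabla H|$, and $|\operatorname{div}G|\lesssim h^{-2}$.

\subsection*{On degenerate elliptic points}
When $\Omega(h)\simeq h^m$, the period is unbounded and the resonant annuli accumulate. It is explained in \cite[Section 6]{DJS} that separating them then yields only the rate $\nu^{(m+1)/(m+3)}$. The present argument has no such loss. For example, let $H$ be homogeneous of degree $m+2$, smooth and positive away from the origin, and let $M=\{H<1\}$. Parametrize $\de M$ by $\gamma\colon\T\to\de M$ with $\gamma'=T_1u(\gamma)$, where $T_1$ is the period of this orbit. In the coordinates $\Phi(\theta,h)=h\gamma(\theta)$, $h\in(0,1)$, formulas \eqref{eq:parseval} and \eqref{eq:energy} hold with $\mathrm d\mu=(m+2)T_1h\dd h$ and $\Omega(h)=h^m/T_1$. Lemma \ref{lem:sup} and Section \ref{sec:pseudo} apply unchanged, so the model problem decays at the rate $\nu^{m/(m+2)}$.

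\subsection*{On hyperbolic points}
The comparison \eqref{eq:energy} rests on \eqref{eq:nondeg}, which fails near a saddle. Like the argument of \cite{DJS}, ours does not cover that case.

\end{document}
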